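\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round,authoryear]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\CF}{\mathcal{F}}
\allowdisplaybreaks

\begin{document}

\title{An Exact Convergence Criterion for Models with\\ Bounded Expected Relative Hazard Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\citet{OR} give sufficient conditions on the step-size under which a $[0,1]$-valued learning process with bounded expected relative hazard rates converges to $1$. We give a necessary and sufficient condition. To any deterministic sequences of step-sizes and hazard rate bounds we attach an index $K\in[1,\infty]$, obtained by composing explicit rational maps. Every updating rule converges to $1$ almost surely if and only if $K=\infty$. More precisely, from the initial value $p$, the worst expected long-run loss lies between $(1-p)^{2K}$ and $(1-p)/(1-p+Kp)$. No monotonicity or regularity is assumed, and sufficiency holds path by path for adapted sequences. As a consequence, the hypothesis under which Oyarzun and Ruf obtain convergence with high probability already permits almost sure convergence, and it is sharp. We also characterize, for arbitrary step-sizes, infallibility of the two-armed bandit algorithm and domination in the time-dependent P\'olya urn.
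\end{abstract}

\section{Introduction}

In many models of reinforcement learning, imitation, and technology adoption, an optimal action spreads only to the extent that it is already in use. If $P_t$ is the probability of choosing such an action, the expected improvement in one period is then at least a multiple of $P_t(1-P_t)$. This drift vanishes at zero, and a run of bad luck may lead to the optimal action being abandoned. Whether this happens depends on two sequences: the step-sizes $\theta_t$ with which behavior responds to experience, and the lower bounds $\delta_t$ on the expected relative hazard rates of the updating rule.

\citet{OR} prove three results in this setting. If $\sum_t\delta_t^2=\infty$, then steps proportional to $\delta_t$ make the probability of $P_t\to1$ as close to one as desired (their Theorem~2.1). Convergence is almost sure for non-increasing steps under conditions that include unboundedness of $P_t/\theta_t$ (their Theorem~2.2). In particular, it is almost sure if $\theta_t=1/(t+2)$ and $\inf_t\delta_t>0$ (their Corollary~2.1).

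The main result of this paper, Theorem~\ref{T main}, determines all deterministic pairs $(\theta,\delta)$ that guarantee almost sure convergence. It identifies the least favorable updating rule and bounds its performance from both sides in terms of one index $K$, which is infinite exactly when convergence is guaranteed. A companion index $L$ decides whether the limit can be zero. The sufficiency statements also hold for adapted $\theta$ and $\delta$.

Each of the three earlier results is strengthened as a consequence. Theorem~\ref{T design} shows that $\sum_t\delta_t^2=\infty$ permits convergence with probability one, and that no choice of steps gives even arbitrarily high probability when this sum is bounded. Theorem~\ref{T monotone} shows that, for non-increasing steps, failure occurs exactly when $\sum_tP_t<\infty$. Corollary~\ref{C series} shows that a deterministic non-increasing sequence can take the place of $1/(t+2)$ if and only if $\sum_t\theta_t$ and $\sum_t\prod_{s<t}(1-\theta_s)$ both diverge. An example shows that this simple test is false without monotonicity, even if $\sum_t\theta_t^2<\infty$.

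\bigskip

\textbf{Related literature.} The sharpest earlier results known to us concern two special models. The first is the two-armed bandit algorithm with success probabilities $\mu_1\leq\mu_2$. With $\Gamma_t:=\sum_{s\leq t}\theta_s$, \citet{LPT} prove that it avoids the limit zero if $\theta_t=O(\Gamma_te^{-\mu_1\Gamma_t})$, and that it can be trapped there if $\sum_t\prod_{s<t}(1-\mu_1\theta_s)<\infty$. \citet{TV} extend these results to deterministic ergodic payoffs. For $\mu_1<\mu_2$, \citet[Section~2]{LP} obtain a necessary and sufficient series test, assuming that $\liminf_t(1/\theta_{t+1}-1/\theta_t)>\mu_1-\mu_2$. This assumption covers non-increasing steps. Theorem~\ref{T monotone} and the monotone case of Corollary~\ref{C series} are thus counterparts of their results for general updating rules. Theorem~\ref{T bandit} treats the bandit algorithm with no such assumption.

The second model is the time-dependent P\'olya urn of \citet{Pemantle}, which corresponds to $\delta=0$. \citet{Sidorova} decides under two regularity conditions whether its limit has atoms at $0$ and $1$. \citet{ACG} extend the sufficient conditions of \citet{LPT} to a general class of martingales. Theorem~\ref{T main} decides the question for every urn.

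Several of our tools are borrowed. Bounding the probability of failure by a convex test function goes back to \citet{Norman} and is also the method of \citet{OR}. \citet{Sidorova} iterates the parameter of an exponential test function backward in time. Our test functions are fractional linear, in the spirit of the bounds of \citet{Agresti} for branching processes in varying environments. The lower bounds use a discrete-time form of the moment duality with the ancestral selection graph of \citet{KN}. For time-homogeneous $\Lambda$-Wright--Fisher processes, \citet{DEP}, \citet{Foucart}, and \citet{Griffiths} find a critical strength of selection for certain fixation, and Foucart's proof rests on that duality. The threshold in our example is of the same nature.

\section{Convergence for updating rules with arbitrary step-size}

\subsection{Framework}\label{SS framework}

We work on a probability space with a filtration $\{\CF_t\}_{t\in\N_0}$, and write $\E_t$ and $\Prob_t$ for conditioning on $\CF_t$.

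\bigskip

\textbf{(a) Schedules and performance measures.} A \emph{schedule} is a pair $(\theta,\delta)$ of adapted $[0,1]$-valued sequences. Throughout, $p\in(0,1)$ is a constant.

\begin{definition}
An adapted sequence $P$ with $P_0=p$ is \emph{admissible} for $(\theta,\delta)$ if there is an adapted $[0,1]$-valued sequence $X$ such that, for all $t\in\N_0$,
\begin{equation}\label{E adm}
P_{t+1}=(1-\theta_t)P_t+\theta_tX_{t+1},\qquad \E_t[X_{t+1}]\geq P_t+\delta_tP_t(1-P_t).
\end{equation}
\end{definition}

In the terminology of \citet{OR}, an updating rule $\Pi$ has \emph{weakly bounded expected relative hazard rates} (WBERHR) if $\E_t[\Pi_{t+1}(x)]\geq x+\delta_tx(1-x)$ for all $x$ and $t$. It satisfies BERHR if, in addition, $\inf_t\delta_t>0$ almost surely. The performance measure of its small step-size version is the admissible sequence with $X_{t+1}=\Pi_{t+1}(P_t)$. Letting $x\uparrow1$ shows that WBERHR forces $\delta_t\leq1$.

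An admissible sequence is a bounded submartingale and has a limit $P_\infty$. Summing the drifts gives $\E[\sum_t\theta_t\delta_tP_t(1-P_t)]\leq1$. Hence, as in Lemma~2.1 of \citet{OR},
\begin{equation}\label{E dichotomy}
P_\infty\in\{0,1\}\quad\text{almost surely on }\Big\{\sum_t\theta_t\delta_t=\infty\Big\}.
\end{equation}

\textbf{(b) The all-or-nothing rule.} Let $U_{t+1}$ be uniform on $(0,1)$, $\CF_{t+1}$-measurable, and independent of $\CF_t$. The rule
\[
\Pi^*_{t+1}(x):=\1_{\{U_{t+1}\leq x+\delta_tx(1-x)\}}
\]
satisfies WBERHR with equality. We denote the corresponding admissible sequence by $P^*$. Statements about all admissible sequences for a deterministic schedule range over all filtered probability spaces, and so include $P^*$.

\bigskip

\textbf{(c) Two indices.} For $n>0$ and $t\leq T$, set
\begin{equation}\label{E g}
g_t(n):=(1-\theta_t)n+(1+\delta_t)\frac{\theta_tn}{1-\theta_t+\theta_tn},\qquad g_{t,T}:=g_t\circ g_{t+1}\circ\cdots\circ g_{T-1},
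\end{equation}
where $g_{T,T}$ is the identity. Each $g_t$ is positive, continuous, non-decreasing, and concave, and $g_t(1)=1+\theta_t\delta_t\geq1$. In particular, $g_{0,T}(1)$ is non-decreasing in $T$. We define
\[
K:=\lim_{T\uparrow\infty}g_{0,T}(1),\qquad L:=\lim_{n\uparrow\infty}\liminf_{T\uparrow\infty}g_{0,T}(n).
\]
Then $1\leq K\leq L\leq\infty$, and both indices depend only on the realized schedule. We write $K_t$ and $L_t$ for the indices defined with $g_{t,T}$ in place of $g_{0,T}$. Extending $g_t$ to $\infty$ by continuity, we have $K_t=g_t(K_{t+1})$ and $L_t=g_t(L_{t+1})$. Finally, let
\[
\pi_t:=\prod_{s=0}^{t-1}(1-\theta_s),\qquad h_n(x):=\frac{1-x}{1-x+nx}\quad(x\in[0,1],\ n>0),\qquad h_\infty:=0.
\]

\subsection{Example of a threshold in the hazard rate}\label{SS example}

If $\sum_t\theta_t<\infty$, learning may stall. If $\sum_t\pi_t<\infty$, then with positive probability the all-or-nothing rule returns zero in every period, so that $P^*_t=p\pi_t\to0$. One might expect these to be the only obstacles under BERHR. They are not.

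Fix $\eta\in(0,1)$ and let $\delta_t=d\in[0,1]$ be constant. Divide time into blocks. Block $j\in\N$ consists of $\ell_j:=2^{j^2}$ steps of size $1/\ell_j$, followed by $j^2$ steps of size $\eta/j^2$. Throughout block $j$ we have $\pi_t\geq\rho^j$, where $\rho:=(1-\eta)/4$. Therefore
\[
\sum_t\theta_t=\infty,\qquad\sum_t\theta_t^2<\infty,\qquad\sum_t\pi_t\geq\sum_j\ell_j\rho^j=\infty.
\]
Nevertheless, as verified in Appendix~\ref{A proofs},
\begin{equation}\label{E example}
L<\infty\ \text{ if }d<\eta,\qquad K=\infty\ \text{ if }d\geq\eta.
\end{equation}
By Theorem~\ref{T main} below, $P^*$ tends to zero with positive probability if $d<\eta$, whereas every admissible sequence tends to one if $d\geq\eta$.

To see the reason, suppose that $P^*$ is small. The first part of a block is nearly free of noise and multiplies $P^*$ by about $e^d$. The second part is too short to produce a success and multiplies it by about $e^{-\eta}$. A general criterion must weigh such gains and losses against each other, and the composition in \eqref{E g} does so.

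\subsection{Convergence results}\label{SS results}

The proofs of the following statements are in Appendix~\ref{A proofs}, unless they are given here.

\begin{theorem}\label{T main}
Let $P$ be admissible for the schedule $(\theta,\delta)$.
\begin{enumerate}
\item[(i)] For every constant $k>0$,
\[
\E\big[(1-P_\infty)\1_{\{K\geq k\}}\big]\leq h_k(p),\qquad\Prob(P_\infty=0,\ L\geq k)\leq h_k(p).
\]
In particular, almost surely, $P_\infty=1$ on $\{K=\infty\}$ and $P_\infty>0$ on $\{L=\infty\}$.
\item[(ii)] If the schedule is deterministic, then the all-or-nothing rule is least favorable, that is, $\E[1-P_\infty]\leq\E[1-P^*_\infty]$ and $\Prob(P_\infty=0)\leq\Prob(P^*_\infty=0)$. Moreover,
\begin{align*}
(1-p)^{2K}&\leq\E[1-P^*_\infty]\leq\frac{1-p}{1-p+Kp},\\
(1-p)^{2L}&\leq\Prob(P^*_\infty=0)\leq\frac{1-p}{1-p+Lp}.
\end{align*}
Thus all admissible sequences converge to $1$ almost surely if and only if $K=\infty$, and they all have an almost surely positive limit if and only if $L=\infty$.
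\item[(iii)] We have $K=\infty$ if and only if $L=\infty$ and $\sum_t\theta_t\delta_t=\infty$.
\end{enumerate}
\end{theorem}

For a deterministic schedule, the smallest possible value of $\E[P_\infty]$ is therefore within a factor of two of $\min\{1,Kp\}$. Since $K$ is non-decreasing in each $\delta_t$, the theorem also covers a learner who does not know $\delta$. A deterministic $\theta$ yields almost sure convergence for every BERHR rule if and only if $K=\infty$ for every constant sequence $\delta_t=d\in(0,1]$.

The two halves of the proof meet at the map $g_t$. One period of updating turns the test function $h_n$ into at most $h_{g_t(n)}$, which gives the upper bounds. Under the all-or-nothing rule, it turns $(1-x)^m$ into a mixture of powers with mean exponent at most $2g_t(m/2)$, which gives the lower bounds. The factor two enters by conjugation, so it does not accumulate over time.

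The next result removes the error probability from Theorem~2.1 of \citet{OR}.

\begin{theorem}\label{T design}
Let $\delta$ be an adapted $[0,1]$-valued sequence.
\begin{enumerate}
\item[(i)] There is a non-increasing sequence $c_t\in(0,1/2]$, with $c_t$ a function of $\delta_0,\ldots,\delta_{t-1}$ alone, such that the steps $\theta_t:=c_t\delta_t$ have the following property. For every $p$ and every admissible $P$, we have $P_\infty=1$ almost surely on $\{\sum_t\delta_t^2=\infty\}$.
\item[(ii)] If $\sum_t\delta_t^2\leq C$ for a constant $C$, then $\Prob(P^*_\infty=1)\leq1-(1-p)^2e^{-C}$ for every adapted $\theta$.
\end{enumerate}
\end{theorem}

For deterministic $\delta$, convergence with arbitrarily high probability and almost sure convergence can thus be guaranteed under exactly the same condition, namely $\sum_t\delta_t^2=\infty$.

To estimate the indices, we use the discounted sum of squared steps
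\[
V_t:=2\sum_{s=t}^\infty\theta_s^2\prod_{r=t}^s\frac{1}{1+\theta_r\delta_r}.
\]

\begin{lemma}\label{L bounds}
For every schedule and every $t$, we have $L_t\geq1/V_t$ and $L\geq\pi_tL_t$. Furthermore,
\begin{equation}\label{E series}
\sum_{t=0}^\infty\pi_t\frac{\theta_t}{\theta_t+V_{t+1}}\leq L\leq2\sum_{t=0}^\infty\pi_t.
\end{equation}
Here $0/0:=0$ and $0\cdot\infty:=0$. If $\theta_s\leq c\delta_s$ for all $s\geq t$, then $V_t\leq2c$.
\end{lemma}

\begin{corollary}\label{C series}
Suppose that $\theta_t>0$ for all $t$ and that one of the following conditions holds:
\begin{enumerate}
\item[(a)] $\inf_t\delta_t>0$ and $\sup_{s>t}\theta_s=O(\theta_t)$;
\item[(b)] $\sum_{s>t}\theta_s^2=O(\theta_t)$.
\end{enumerate}
Then $L=\infty$ if and only if $\sum_t\pi_t=\infty$, and $K=\infty$ if and only if $\sum_t\pi_t=\sum_t\theta_t\delta_t=\infty$.
\end{corollary}

\begin{proof}
In both cases $V_{t+1}=O(\theta_t)$. Apply \eqref{E series} and Theorem~\ref{T main}(iii).
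\end{proof}

Case (a) gives the test for non-increasing steps announced in the introduction. Case (b) applies to $\theta_t=1/(t+2)$, for which $\pi_t=1/(t+1)$. It shows that BERHR can be weakened to $\sum_t\delta_t/(t+2)=\infty$ in Corollary~2.1 of \citet{OR}. For deterministic $\delta$, no further weakening is possible.

For non-increasing steps, the event of failure can itself be identified.

\begin{theorem}\label{T monotone}
Let $P$ be admissible for a schedule such that, almost surely, $\theta$ is positive and non-increasing and $\inf_t\delta_t>0$. Then, up to null sets,
\[
\{P_\infty=0\}=\Big\{\lim_{t\uparrow\infty}P_t/\theta_t=0\Big\}=\Big\{\sum_tP_t<\infty\Big\}.
\]
\end{theorem}

The first two conditions of Theorem~2.2 of \citet{OR} imply these hypotheses together with $\sum_t\theta_t\delta_t=\infty$; our $\delta_t$ is the minimum of $1$ and their $\delta_t/\theta_t$. Their third condition is $\sup_tP_t/\theta_t=\infty$. By \eqref{E dichotomy}, it can be replaced by $\limsup_tP_t/\theta_t>0$ or by $\sum_tP_t=\infty$.

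\begin{remark}
The criterion $K=\infty$ can be stated without a recursion. Suppose that $\theta_t<1$ for all $t$. Then $K<\infty$ if and only if there are $r_t\in[0,1]$ such that
\[
m_t:=\prod_{s<t}(1-\theta_s)\big(1+(1+\delta_s)\theta_sr_s^2\big)\ \text{ is bounded and }\ \sum_t\big(1-(1-\theta_t)r_t\big)^2m_t<\infty.
\]
Indeed, for $n\geq1$ and $r\in[0,1]$,
\[
g_t(n)\leq(1+\delta_t)\big(1-(1-\theta_t)r\big)^2+(1-\theta_t)\big(1+(1+\delta_t)\theta_tr^2\big)n,
\]
with equality at the minimizer $r=1/(1-\theta_t+\theta_tn)$. Iterating the inequality gives sufficiency. Iterating the equality along $K_t=g_t(K_{t+1})$ gives necessity. The choice $r_t=0$ recovers the obstacle $\sum_t\pi_t<\infty$.
\end{remark}

\subsection{Extended framework}\label{SS extended}

In some models there are periods in which performance cannot fall. To exploit this, we add to the schedule an adapted sequence $b_t\in\{0,1\}$ and replace \eqref{E adm} by
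\begin{equation}\label{E ext}
-b_t\theta_tP_t\leq P_{t+1}-P_t\leq\theta_t(1-P_t),\qquad\E_t[P_{t+1}]-P_t\geq\theta_t\delta_tP_t(1-P_t).
\end{equation}
The earlier setting is the case $b_t=1$. The indices are now formed from
\begin{equation}\label{E gext}
g_t(n):=(1-b_t\theta_t)n+(b_t+\delta_t)\frac{\theta_tn}{1-\theta_t+\theta_tn},
\end{equation}
which has all the properties listed after \eqref{E g}. The sequence $P^*$ moves as before when $b_t=1$. When $b_t=0$, we set $P^*_{t+1}:=P^*_t+\theta_t(1-P^*_t)\1_{\{U_{t+1}\leq\delta_tP^*_t\}}$.

\begin{remark}\label{R ext}
Theorem~\ref{T main} remains true with these definitions, and we prove it in this form.
\end{remark}

\section{Application to learning models}

\citet{OR} observe that the learning rules of \citet{BMS} and the imitation rules of \citet{Schlag} lead to systems that satisfy BERHR. In such a system, performance is a linear function of the vector of choice probabilities, so each small step-size version satisfies \eqref{E adm}. The sufficient conditions of Section~\ref{SS results} therefore apply to these models. We turn to two models for which the conditions are also necessary.

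The first is the two-armed bandit algorithm with deterministic steps $\theta_t\in(0,1)$ and success probabilities $0<\mu_1\leq\mu_2\leq1$. Let $P_t$ be the probability of pulling arm~2, with $P_0=p$. From $P_t=x$, this Markov chain moves to $x+\theta_t(1-x)$ with probability $\mu_2x$, moves to $(1-\theta_t)x$ with probability $\mu_1(1-x)$, and otherwise stays at $x$. The algorithm is \emph{infallible} if $\Prob(P_\infty=0)=0$. If $\mu_1<\mu_2$ and $\sum_t\theta_t=\infty$, this means that $P_\infty=1$ almost surely.

Let $Y_0,Y_1,\ldots$ be independent and uniform on $(0,1)$, and let $L$ be the random index formed from \eqref{E gext} with
\[
b_t:=\1_{\{Y_t\leq\mu_1\}},\qquad\delta_t:=\1_{\{\mu_1<Y_t\leq\mu_2\}}.
\]
Let $\bar L$ be the deterministic index formed in the same way from the maps
\[
\bar g_t(n):=\E[g_t(n)]=(1-\mu_1\theta_t)n+\mu_2\frac{\theta_tn}{1-\theta_t+\theta_tn}.
\]

\begin{theorem}\label{T bandit}
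For every sequence of steps, $\E[(1-p)^{2L}]\leq\Prob(P_\infty=0)\leq\E[h_L(p)]$. Hence the algorithm is infallible if and only if $L=\infty$ almost surely. If $\sum_t\theta_t^2<\infty$, then with $c:=\prod_t(1-\theta_t^2)>0$,
\[
(1-p)^{2\bar L}\leq\Prob(P_\infty=0)\leq h_{c\bar L}(p),
\]
so the algorithm is infallible if and only if $\bar L=\infty$.
\end{theorem}

The second model is the time-dependent P\'olya urn. It holds $\tau_t$ balls at time $t$, where $\tau$ is a deterministic increasing sequence. In each period a ball is drawn and returned with $\tau_{t+1}-\tau_t$ further balls of its color. The proportion of white balls is $P^*$ for the schedule $\theta_t=1-\tau_t/\tau_{t+1}$ and $\delta_t=0$, and $\pi_t=\tau_0/\tau_t$. \emph{Domination} is the event $\{P^*_\infty\in\{0,1\}\}$. Applying Theorem~\ref{T main}(ii) to each color gives the following criterion.

\begin{corollary}
In a time-dependent P\'olya urn that starts with both colors, domination has probability zero if and only if $L=\infty$.
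\end{corollary}

\citet[Theorem~1.2]{Sidorova} excludes domination when $\sum_t1/\tau_t=\infty$, the steps are of order $1/t$, and a second regularity condition holds. By Corollary~\ref{C series}(b), the second condition can be dropped. She also shows that $\sum_t1/\tau_t=\infty$ always excludes \emph{monopoly}, the event that eventually only one color is drawn, and her Remark~3 raises the question of domination without monopoly. The example of Section~\ref{SS example} with $d=0$ shows that this event can have positive probability even when $\sum_t\theta_t^2<\infty$.

\section{Discussion}

Necessity in Theorem~\ref{T main} refers to the class of all rules with given hazard rate bounds. A particular rule with little noise may converge although $K<\infty$. Likewise, if the steps react to the current performance, we claim only that $K=\infty$ is sufficient.

The bounds determine the worst expected performance up to a constant factor. They do not determine the order of the worst expected loss when $Kp$ is large but finite. For steps proportional to $\delta_t$, the exponential estimate of \citet{OR} is better in that range than our upper bound. The worst loss itself is given by the duality \eqref{E dual} below, with $m=1$ and $T\uparrow\infty$.

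Finally, the steps constructed for Theorem~\ref{T design} can become very small. We have not determined how fast learning can be, subject to $K=\infty$.

\appendix

\section{Proofs of the convergence results}\label{A proofs}

Until the end of the proof of Theorem~\ref{T main}, we work in the framework of Section~\ref{SS extended}. The transition operator of $P^*$ in period $t$ is
\[
Q_tf(x):=q\,f\big(x+\theta_t(1-x)\big)+(1-q)\,f\big((1-b_t\theta_t)x\big),
\]
where $q:=x+\delta_tx(1-x)$ if $b_t=1$ and $q:=\delta_tx$ if $b_t=0$. In both cases this two-point distribution has mean $x+\theta_t\delta_tx(1-x)$.

\begin{lemma}\label{L chord}
Let $P$ satisfy \eqref{E ext} and let $f:[0,1]\to[0,1]$ be convex and non-increasing, possibly depending on an $\CF_t$-measurable parameter. Then $\E_t[f(P_{t+1})]\leq Q_tf(P_t)$.
\end{lemma}

\begin{proof}
The interval $[(1-b_t\theta_t)P_t,\,P_t+\theta_t(1-P_t)]$ contains $P_{t+1}$. On it, $f$ lies below its chord, which is affine and non-increasing. By \eqref{E ext}, $\E_t[f(P_{t+1})]$ is at most the value of the chord at $P_t+\theta_t\delta_tP_t(1-P_t)$. That value is $Q_tf(P_t)$.
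\end{proof}

The next two lemmas describe the action of $Q_t$ on the two families of test functions. We omit the index $t$ in their proofs.

\begin{lemma}\label{L h}
For all $n\in[1,\infty)$, we have $Q_th_n\leq h_{g_t(n)}$ on $[0,1]$.
\end{lemma}

\begin{proof}
Both sides agree at $0$ and $1$, so let $x\in(0,1)$. With $u:=n-1\geq0$, we have $h_n(y)=(1-y)/(1+uy)$ and
\begin{equation}\label{E diff}
h_n(y)-h_n(z)=\frac{n(z-y)}{(1+uy)(1+uz)}.
\end{equation}

Suppose first that $b=1$. Put $y:=(1-\theta)x$, $z:=y+\theta$, $D:=1+uy$, and $D':=1+uz$. Since $1-q=(1-x)(1-\delta x)$, equation \eqref{E diff} gives
\begin{align*}
Qh_n(x)&=h_n(z)+(1-q)\frac{n\theta}{DD'}=\frac{(1-x)B}{DD'}, & B&:=(1-\theta)D+n\theta(1-\delta x),\\
1-Qh_n(x)&=\frac{ny}{D}+q\frac{n\theta}{DD'}=\frac{nxA}{DD'}, & A&:=(1-\theta)D'+\theta\big(1+\delta(1-x)\big).
\end{align*}
Here $A,B>0$, and it follows that $Qh_n(x)=h_{nA/B}(x)$. It remains to show that $A/B\geq g(n)/n$. With $\beta:=u(1-\theta)^2-n\theta\delta$, we have $B=1+u\theta+\beta x$ and
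\[
\frac AB=1+\theta\,\frac{\delta-u\theta+u\delta x}{1+u\theta+\beta x},\qquad\frac{g(n)}n=1+\theta\,\frac{\delta-u\theta}{1+u\theta}.
\]
After clearing denominators, it suffices to check that
\[
(\delta-u\theta)\beta\leq u\delta(1+u\theta).
\]
If both factors on the left are positive, their product is at most $\delta u$. If both are negative, it is at most $u\theta\cdot n\theta\delta=u\delta(\theta^2+u\theta^2)$. Otherwise it is not positive. The inequality holds in each case.

Suppose now that $b=0$, so that $g(n)-n=\delta\theta n/(1+u\theta)\geq0$. By \eqref{E diff} and the inequality $1+ux+u\theta(1-x)\leq(1+ux)(1+u\theta)$,
\[
h_n(x)-Qh_n(x)\geq\frac{(g(n)-n)x(1-x)}{(1+ux)^2}\geq\frac{(g(n)-n)x(1-x)}{(1+ux)\big(1+(g(n)-1)x\big)}=h_n(x)-h_{g(n)}(x).\qedhere
\]
\end{proof}

\begin{lemma}\label{L dual}
Let the schedule be deterministic, and let $f_m(x):=(1-x)^m$ for $m\in\N$. Let $J$ be binomial with parameters $(m,\theta_t)$, let $\xi$ be an independent Bernoulli variable with mean $\delta_t$, and set
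\begin{equation}\label{E N}
N:=m-b_tJ+(b_t+\xi)\1_{\{J\geq1\}}\in\N.
\end{equation}
Then $Q_tf_m(x)=\E[f_N(x)]$ for all $x\in[0,1]$, and $\E[N]\leq2g_t(m/2)$.
\end{lemma}

\begin{proof}
If $b=1$, then $Qf_m(x)=\E[((1-\theta)(1-x)+\theta I)^m]$ for a Bernoulli variable $I$ with mean $1-q$. For $j\geq1$ we have $\E[I^j]=(1-x)(1-\delta x)=\E[(1-x)^{1+\xi}]$, so the binomial theorem gives the identity. If $b=0$, both sides equal $(1-x)^m\big(1-\delta x\,\Prob(J\geq1)\big)$.

Since $\E[N]=(1-b\theta)m+(b+\delta)(1-(1-\theta)^m)$, the bound on the mean follows from
\[
1-(1-\theta)^m\leq\frac{\theta m}{1-\theta+\theta m/2}.
\]
This is clear for $\theta=1$. For $\theta<1$, put $w:=\theta m/(1-\theta)$. The left side is at most $1-e^{-w}$, and the right side equals $2w/(2+w)$. The inequality $1-e^{-w}\leq2w/(2+w)$ is equivalent to $\tanh(w/2)\leq w/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T main}]
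(i) We prove a conditional version. Fix $s\in\N_0$ and an $\CF_s$-measurable $k\in(0,\infty)$. Define
\[
n_s:=k,\qquad n_{t+1}:=\inf\{n\in[1,\infty):g_t(n)\geq n_t\}\quad(t\geq s),
\]
with $\inf\emptyset:=\infty$. Then $n_{t+1}$ is $\CF_t$-measurable. Where it is finite, $h_{n_{t+1}}$ is convex and non-increasing, and $g_t(n_{t+1})\geq n_t$ by continuity. There, Lemmas~\ref{L chord} and~\ref{L h} give
\[
\E_t[h_{n_{t+1}}(P_{t+1})]\leq h_{g_t(n_{t+1})}(P_t)\leq h_{n_t}(P_t).
\]
Where $n_{t+1}=\infty$, the left side is zero. Thus $\{h_{n_t}(P_t)\}_{t\geq s}$ is a supermartingale with values in $[0,1]$.

Let $n\geq1$ and $T\geq s$. On the event $\{g_{s,T}(n)\geq k\}$, induction on $t$ shows that $n_t\leq g_{t,T}(n)$ for $s\leq t\leq T$, because $g_{t+1,T}(n)\geq1$. In particular, $n_T\leq n$ on this event, and so
\begin{equation}\label{E finite}
\E_s\big[h_n(P_T)\1_{\{g_{s,T}(n)\geq k\}}\big]\leq h_k(P_s).
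\end{equation}
For $n=1$, we have $h_1(x)=1-x$, and Fatou's lemma yields $\E_s[(1-P_\infty)\1_{\{K_s>k\}}]\leq h_k(P_s)$. For general $n$, we apply Fatou's lemma in \eqref{E finite}, use $h_n(0)=1$, and then let $n\uparrow\infty$. This yields $\Prob_s(P_\infty=0,\ L_s>k)\leq h_k(P_s)$. Replacing $k$ by $\lambda k$ and letting $\lambda\uparrow1$, we obtain
\begin{equation}\label{E cond}
\E_s\big[(1-P_\infty)\1_{\{K_s\geq k\}}\big]\leq h_k(P_s),\qquad\Prob_s(P_\infty=0,\ L_s\geq k)\leq h_k(P_s).
\end{equation}
The case $s=0$ gives the two inequalities. The last assertion follows as $k\uparrow\infty$.

(ii) Fix $m,T\in\N$. Define a Markov chain backward in time by $N_T:=m$, where $N_t$ is obtained from $N_{t+1}$ by the transition \eqref{E N} of period $t$. Lemmas~\ref{L chord} and~\ref{L dual}, applied successively for $t=T-1,\ldots,0$, give
\begin{equation}\label{E dual}
\E[(1-P_T)^m]\leq\E[(1-p)^{N_0}]=\E[(1-P^*_T)^m].
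\end{equation}
Letting $T\uparrow\infty$, and then taking $m=1$ or letting $m\uparrow\infty$, shows that $P^*$ is least favorable.

By Lemma~\ref{L dual} and the concavity of $g_t$, we have $\E[N_t]/2\leq g_t(\E[N_{t+1}]/2)$. Hence $\E[N_0]\leq2g_{0,T}(m/2)\leq2g_{0,T}(m)$, and Jensen's inequality in \eqref{E dual} gives
\[
\E[(1-P^*_T)^m]\geq(1-p)^{2g_{0,T}(m)}.
\]
For $m=1$, this yields $\E[1-P^*_\infty]\geq(1-p)^{2K}$. For general $m$, let $T\uparrow\infty$ along a subsequence that realizes $\liminf_Tg_{0,T}(m)\leq L$. Then $\E[(1-P^*_\infty)^m]\geq(1-p)^{2L}$, and $m\uparrow\infty$ gives the second lower bound. The upper bounds follow from (i).

(iii) This is a statement about a single realization of the schedule, so we may take the schedule to be deterministic. For $n\geq1$ we have $g_t(n)\leq(1+\theta_t\delta_t)n$. Hence $K\leq\prod_t(1+\theta_t\delta_t)$, and together with $K\leq L$ this proves one implication. Conversely, let $L=\sum_t\theta_t\delta_t=\infty$. Then (i) and \eqref{E dichotomy}, which also holds under \eqref{E ext}, give $P^*_\infty=1$ almost surely. By (ii), $K=\infty$.
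\end{proof}

The next four proofs concern the setting of Section~\ref{SS framework}, where $b_t=1$.

\begin{proof}[Proof of Lemma~\ref{L bounds}]
For $n\geq1$ and $u:=n-1$, a direct computation gives
\begin{equation}\label{E recip}
\frac{1+\theta_t\delta_t}{g_t(n)}-\frac1n=\frac{(1+\delta_t)\theta_t^2u}{n\big(1+\theta_t\delta_t+\theta_t(1-\theta_t)u\big)}\leq2\theta_t^2.
\end{equation}
By iteration, $1/g_{t,T}(n)\leq1/n+V_t$, and so $L_t\geq1/V_t$. Next, \eqref{E g} implies
\begin{equation}\label{E affine}
(1-\theta_t)n+\frac{\theta_t}{\theta_t+1/n}\leq g_t(n)\leq(1-\theta_t)n+2.
\end{equation}
The first inequality gives $L_t\geq(1-\theta_t)L_{t+1}+\theta_t/(\theta_t+V_{t+1})$. Iterating it yields both $L\geq\pi_tL_t$ and the lower bound in \eqref{E series}. The second inequality gives $g_{0,T}(n)\leq\pi_Tn+2\sum_{t<T}\pi_t$. If $\sum_t\pi_t<\infty$, then $\pi_T\to0$, and the upper bound follows. Finally, if $\theta_s\leq c\delta_s$ for all $s\geq t$, then by telescoping,
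\[
V_t\leq2c\sum_{s\geq t}\theta_s\delta_s\prod_{r=t}^s\frac1{1+\theta_r\delta_r}\leq2c.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T design}]
(i) Set $T_0:=0$. If $T_j$ is finite and the steps before $T_j$ have been chosen, define
\[
\gamma_j:=\frac{\pi_{T_j}}{j+2},\qquad T_{j+1}:=\inf\Big\{T>T_j:\gamma_j\sum_{t=T_j}^{T-1}\delta_t^2\geq1\Big\},
\]
and let $c_t:=\gamma_j$ for $T_j\leq t<T_{j+1}$. Then $c_t\in(0,1/2]$ is non-increasing and is determined by $\delta_0,\ldots,\delta_{t-1}$. On $\{\sum_t\delta_t^2=\infty\}$ all $T_j$ are finite, so $\sum_t\theta_t\delta_t=\infty$. Moreover, $\theta_s\leq\gamma_j\delta_s$ for $s\geq T_j$, and Lemma~\ref{L bounds} gives
\[
L\geq\pi_{T_j}L_{T_j}\geq\frac{\pi_{T_j}}{2\gamma_j}=\frac{j+2}2
\]
for every $j$. Parts (iii) and (i) of Theorem~\ref{T main} complete the argument.

(ii) We remove the drift by a change of measure. Write $x:=P^*_t$ and $q:=x+\delta_tx(1-x)$. If $x\in(0,1)$, let $R_{t+1}:=x/q$ when $U_{t+1}\leq q$, and $R_{t+1}:=(1-x)/(1-q)$ otherwise. If $x\in\{0,1\}$, let $R_{t+1}:=1$. Then $\E_t[R_{t+1}(1-P^*_{t+1})]=1-P^*_t$. For $x\in(0,1)$, the inequalities $q\geq x$ and $1-q\geq(1-x)^2$ give
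\[
\E_t[R_{t+1}^2]=1+\frac{(q-x)^2}{q(1-q)}\leq1+\delta_t^2.
\]
Thus $Z_T:=R_1\cdots R_T$ satisfies $\E[Z_T^2/\prod_{t<T}(1+\delta_t^2)]\leq1$, and so $\E[Z_T^2]\leq e^C$. By the Cauchy--Schwarz inequality,
\[
(1-p)^2=\big(\E[Z_T(1-P^*_T)]\big)^2\leq e^C\,\E[1-P^*_T].
\]
Let $T\uparrow\infty$ and use $\E[1-P^*_\infty]\leq\Prob(P^*_\infty<1)$.
\end{proof}

In the following proof, the use of L\'evy's zero-one law follows \citet{LPT}, and the division of the increments by $\theta_t$ follows \citet{LP}.

\begin{proof}[Proof of Theorem~\ref{T monotone}]
The second and third events are contained in the first. For the converse, it suffices to consider $A:=\{P_\infty=0,\ \inf_t\delta_t\geq d\}$ for a constant $d>0$. On $A$, we have $\theta_s\leq(\theta_t/d)\delta_s$ for $s\geq t$, so Lemma~\ref{L bounds} gives $L_t\geq d/(2\theta_t)$. By \eqref{E cond} and $h_k(x)\leq1/(1+kx)$,
\[
\Prob_t(A)\leq\frac1{1+dP_t/(2\theta_t)}.
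\]
The left side tends to one almost surely on $A$. Hence $P_t/\theta_t\to0$ almost surely on $A$.

Since $\theta$ is non-increasing,
\[
W_T:=\sum_{t<T}(X_{t+1}-P_t)=\sum_{t<T}\frac{P_{t+1}-P_t}{\theta_t}\leq\sum_{t<T}\Big(\frac{P_{t+1}}{\theta_{t+1}}-\frac{P_t}{\theta_t}\Big)\leq\frac{P_T}{\theta_T}.
\]
In the Doob decomposition $W=M+D$, the martingale $M$ has bounded increments, and $D_T\geq\sum_{t<T}\delta_tP_t(1-P_t)\geq0$. Almost surely on $A$, the sequence $W$ is bounded above, and hence so is $M$. A martingale with bounded increments converges almost surely on the event that it is bounded above. Therefore $D=W-M$ is bounded on $A$. Since $\delta_t\geq d$ and $P_t\to0$ there, we conclude that $\sum_tP_t<\infty$.
\end{proof}

\begin{proof}[Proof of \eqref{E example}]
Let $T_j$ be the first period of block $j$, and put $G_j:=g_{T_j,T_{j+1}}$. For $n\geq1$, we use $g_t(n)\leq(1+\theta_td)n$ on the first part of the block and \eqref{E affine} on the second part. This gives $G_j(n)\leq e^d(e^{-\eta}n+2j^2)$. If $d<\eta$, it follows that
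\[
L\leq2e^d\sum_{j\geq1}j^2e^{(d-\eta)(j-1)}<\infty.
\]

Now let $d\geq\eta$. Using \eqref{E recip} on the first part and $g_t(n)\geq(1-\theta_t)n$ on the second, we get
\[
\frac1{G_j(n)}\leq\frac{\alpha_j}n+\frac2{\ell_j},\qquad\alpha_j:=\Big(1+\frac d{\ell_j}\Big)^{-\ell_j}\Big(1-\frac\eta{j^2}\Big)^{-j^2}.
\]
Since $\log\alpha_j=\eta-d+O(j^{-2})$, the product $C:=\prod_j\max\{1,\alpha_j\}$ is finite. Moreover, $L_{T_j}=G_j(L_{T_{j+1}})$, and $1/L_t\leq V_t\to0$ because $\sum_t\theta_t^2<\infty$. Hence
\[
\frac1{L_{T_j}}\leq2C\sum_{i\geq j}\frac1{\ell_i}\leq\frac{4C}{\ell_j}.
\]
It follows that $L\geq\pi_{T_j}L_{T_j}\geq\rho^j\ell_j/(4C)$ for every $j$, so $L=\infty$. Theorem~\ref{T main}(iii) gives $K=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T bandit}]
Take the variables $U_t$ independent of the variables $Y_t$. The sequence $P^*$ of Section~\ref{SS extended} is then a Markov chain with transition operators $\E[Q_t]$, and these are the transition operators of the bandit algorithm. Conditionally on all $Y_t$, the schedule is deterministic. Theorem~\ref{T main}(ii), in the form of Remark~\ref{R ext}, gives the first pair of bounds after taking expectations.

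The maps $g_t$ are independent, and each $\bar g_t$ is concave and non-decreasing. Hence $\E[g_{0,T}(n)]\leq\bar g_{0,T}(n)$. Fatou's lemma and monotone convergence give $\E[L]\leq\bar L$, and Jensen's inequality gives $\Prob(P_\infty=0)\geq(1-p)^{2\bar L}$.

For the remaining bound, let $n\geq1$ and $H_t(n):=1/\E[1/g_t(n)]\geq1$. The function $v\mapsto h_{1/v}(x)$ is concave, so Lemma~\ref{L h} implies
\[
\E[Q_th_n(x)]\leq\E[h_{g_t(n)}(x)]\leq h_{H_t(n)}(x).
\]
The ratio $R:=g_t(n)/n$ lies in $[1-\theta_t,1+\theta_t]$, so $R+(1-\theta_t^2)/R\leq2$. Taking expectations and using the inequality of arithmetic and geometric means, we obtain $(1-\theta_t^2)\E[R]\,\E[1/R]\leq1$. In other words, $H_t(n)\geq(1-\theta_t^2)\bar g_t(n)$. Since $\bar g_t(\lambda n)\geq\lambda\bar g_t(n)$ for $\lambda\in(0,1]$, backward induction yields $H_0\circ\cdots\circ H_{T-1}(n)\geq c\,\bar g_{0,T}(n)$. Therefore
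\[
\E[h_n(P_T)]\leq h_{c\bar g_{0,T}(n)}(p).
\]
Let $T\uparrow\infty$, use $\Prob(P_\infty=0)\leq\E[h_n(P_\infty)]$, and let $n\uparrow\infty$.
\end{proof}

\end{document}
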